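\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}

\title{A Computer-Free Proof of Ryser's Conjecture for\\
Linear Intersecting Hypergraphs with at most Nine Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ryser's conjecture predicts that an intersecting $r$-partite hypergraph has a
cover with $r-1$ vertices. Franceti\'c, Herke, McKay and Wanless proved this
for linear hypergraphs with $r\le9$, using a computer for $r=9$. We give a
short, self-contained proof of their theorem that can be checked by hand.
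A dimension count shows that a $9$-partite counterexample has at most $44$
lines, a double count shows that it has at least $42$, and the three remaining
values are excluded by examining a suitably chosen side.
\end{abstract}

\section{Introduction}

A \emph{hypergraph} $H$ is a finite collection of distinct non-empty finite
sets, called \emph{lines}, whose elements are called \emph{vertices}. The
number of lines through a vertex $v$ is its \emph{degree}, $\deg(v)$. We call
$H$ \emph{$r$-partite} if its vertices are divided into $r$ \emph{sides} in
such a way that each line has exactly one vertex in each side. It is
\emph{intersecting} if any two lines share at least one vertex, and
\emph{linear} if any two share at most one.

A set of vertices that meets every line is a \emph{cover}. The least size of a
cover is the \emph{covering number} $\tau$, and the largest number of pairwise
disjoint lines is the \emph{matching number} $\nu$. An $r$-partite hypergraph
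has $\tau\le r\nu$, because the vertices of $\nu$ disjoint lines form a cover.
The following improvement is attributed to Ryser; see \cite{DKMS} for a survey.

\begin{conjecture}\label{conj:Ryser}
If $r\ge2$ and $H$ is $r$-partite, then $\tau\le(r-1)\nu$.
\end{conjecture}

The case $r=2$ is K\H{o}nig's theorem, and the case $r=3$ is due to Aharoni
\cite{A}. For intersecting hypergraphs the conjecture says that $\tau\le r-1$,
which Gy\'arf\'as \cite{G} proved for $r\le4$ and Tuza \cite{T} for $r=5$. Two
recent preprints \cite{O1,O2} announce intersecting counterexamples for
infinitely many large values of $r$.

Franceti\'c, Herke, McKay and Wanless \cite{FHMW} proved
Conjecture~\ref{conj:Ryser} for linear intersecting hypergraphs with $r\le9$.
For $r\le8$ they use a short counting argument. For $r=9$ they generate several
thousand candidate degree sequences by computer, reduce these to two cases by
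two rounds of integer programming, and then treat those cases individually. We
know of no other proof in the literature.

In \S\ref{sec:main} we prove the same result (Theorem~\ref{thm:main}) without a
computer. The idea is that, in a $9$-partite counterexample, each vertex of
degree $7$ gives rise to a set that meets every line exactly once. These sets
are linearly independent, which bounds the number of lines from above
(\S\ref{sec:upper}). They must also contain many vertices of degree $2$, which
bounds the number of lines from below (\S\ref{sec:lower}). The three values
between the bounds are handled in \S\ref{sec:rest}.

Everything we use is proved below, but several ingredients are not new. The
material in \S\ref{sec:general} is a reworking of \cite[\S2.1]{FHMW}. The set
that we call $P(v)$ occurs in the proof of \cite[Lemma~2.6]{FHMW}. Our
Lemma~\ref{l:joined} is \cite[Lemma~2.7]{FHMW}, and its proof follows the same
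idea. The dimension count in Lemma~\ref{l:rank} is modelled on the standard
linear algebra proofs of Fisher's inequality and of Bose's inequality for
resolvable designs \cite{B}. This count and the arguments after it replace the
computations of \cite{FHMW}.

\subsection{Notation}

We assume that $r\ge2$ and that every vertex lies on some line. As in
\cite{FHMW}, the sides are $V_0,\dots,V_{r-1}$, their union is $V$, the number
of lines is $h$ and the maximum degree is $\Delta$. We write $d_i$ for the
number of vertices of degree $i$, and $s_i$ for the number of these that lie in
$V_0$. Since the sides can be renumbered, anything proved about $V_0$ applies
to every side.

For a vertex $v$, let $P(v)$ be the set of vertices that are neither in the
side of $v$ nor on a line through $v$. An \emph{exact cover} is a set of
vertices that meets each line exactly once. The degrees in an exact cover sum
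to $h$. For example, each side is an exact cover.

\section{Ryser's conjecture for linear intersecting hypergraphs}\label{sec:main}

Throughout this section $H$ is a linear intersecting $r$-partite hypergraph
with $\tau\ge r$. Our aim is to reach a contradiction when $r\le9$.

\subsection{General properties}\label{sec:general}

A line $e$ meets every other line exactly once, so
\begin{equation}\label{e:line}
\sum_{x\in e}\deg(x)=h+r-1.
\end{equation}
Two lines through a vertex $v$ have no other vertex in common. Hence a line
avoiding $v$ meets the lines through $v$ in $\deg(v)$ distinct vertices, none
of which is in the side of $v$. This gives two facts.
\begin{itemize}\itemsep=0pt
\item[(P1)] Each side $V_j$ not containing $v$ has exactly $|V_j|-\deg(v)$
vertices in $P(v)$.
\item[(P2)] Each line avoiding $v$ has exactly $r-1-\deg(v)$ vertices in $P(v)$.
\end{itemize}

\begin{lemma}\label{l:basic}
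The following statements hold.
\begin{itemize}\itemsep=0pt
\item[(i)] $|V_j|\ge r$ for every $j$.
\item[(ii)] $2\le\deg(v)\le r-2$ for every vertex $v$. In particular, $r\ge4$.
\item[(iii)] No two vertices of degree $2$ lie on a common line. In particular,
$d_2\le h/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because sides are covers. Some line avoids $v$, since $\tau>1$,
so $\deg(v)\le r-1$ by (P2). Then $P(v)$ is non-empty by (i) and (P1). Applying
(P2) to a line that meets $P(v)$ gives $\deg(v)\le r-2$. If $e$ were the only
line through $v$, then $e\setminus\{v\}$ would be a cover. This proves (ii).

Suppose that $v,w\in e$ both have degree $2$. The second line through $v$ and
the second line through $w$ share a vertex $x$. Now
$(e\setminus\{v,w\})\cup\{x\}$ is a cover with fewer than $r$ vertices, a
contradiction.
\end{proof}

\begin{lemma}\label{l:count}
For every real number $t$,
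\begin{equation}\label{e:identity}
\sum_{v\in V}(\deg(v)-3)(\deg(v)-t)=h^2-\bigl((t+2)r+1\bigr)h+3t|V|.
\end{equation}
If $t\ge\max(\Delta,3)$, then
\begin{equation}\label{e:quadratic}
h^2-\bigl((t+2)r+t/2\bigr)h+3t|V|\le0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_v\deg(v)=rh$, and summing \eqref{e:line} over all lines gives
$\sum_v\deg(v)^2=h(h+r-1)$. These imply \eqref{e:identity}. If
$t\ge\max(\Delta,3)$, then only vertices of degree $2$ contribute positive
terms to the left side, which is therefore at most $(t-2)h/2$.
\end{proof}

\begin{corollary}\label{c:eight}
$r\ge9$.
\end{corollary}

\begin{proof}
As $|V|\ge r^2$, the discriminant in \eqref{e:quadratic} shows that
$((t+2)r+t/2)^2\ge12tr^2$ whenever $t\ge\max(r-2,3)$. For $4\le r\le7$ this
fails with $t=5$, since $(7+5/8)^2<60$. For $r=8$ it fails with $t=6$, since
$67^2<72\cdot64$.
\end{proof}

\subsection{Linear intersecting $9$-partite hypergraphs}

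From now on $r=9$. All degrees lie between $2$ and $7$, so $h\le55$ by
\eqref{e:line}. Write $|V_j|=9+\eps_j$ and $\eps=\sum_j\eps_j$, where each
$\eps_j\ge0$. With $t=6$, identity \eqref{e:identity} becomes
\begin{equation}\label{e:main}
4(d_2+d_7)-2(d_4+d_5)=h^2-73h+1458+18\eps.
\end{equation}
For each vertex $v$ of degree $7$, put
\[
C(v)=P(v)\cup\{v\}.
\]
By (P2), $C(v)$ is an exact cover. By (P1), it has $2+\eps_j$ vertices in each
side $V_j$ that does not contain $v$.

\subsubsection{An upper bound on the number of lines}\label{sec:upper}

\begin{lemma}\label{l:joined}
If $\deg(v)=7$, then $v$ is the only vertex of degree $7$ in $C(v)$.
\end{lemma}

\begin{proof}
Suppose that $w\in P(v)$ has degree $7$, with $v\in V_0$ and $w\in V_1$, say.
Then $v\in P(w)$. A vertex of $P(v)\setminus V_1$ shares no line with $w$,
because $C(v)$ is exact, so it lies in $P(w)$. By symmetry, $C(v)$ and $C(w)$
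agree outside $V_0\cup V_1$. Hence $X=C(v)\setminus C(w)$ consists of
$1+\eps_1$ vertices of $V_1$, and $Y=C(w)\setminus C(v)$ consists of $1+\eps_0$
vertices of $V_0$.

Both covers are exact, so a line meets $X$ if and only if it meets $Y$. Take a
line containing $x\in X$ and $y\in Y$. By linearity, $|Y|\ge\deg(x)$ and
$|X|\ge\deg(y)$. By Lemma~\ref{l:basic} and symmetry we may assume that
$|Y|\ge3$ and $|X|\ge2$. Thus $|V|\ge84$. Also, $C(w)$ contains $v$, $w$, the
set $Y$ and at least $14$ further vertices, so $h\ge7+7+2\cdot17=48$. But
\eqref{e:quadratic} with $t=7$ gives $h(84.5-h)\ge21\cdot84=1764$, which is
false for $h\ge48$.
\end{proof}

\begin{lemma}\label{l:rank}
$d_7\le73-h+\eps$.
\end{lemma}

\begin{proof}
Identify sets of vertices with their characteristic vectors in $\mathbb{R}^V$.
The lines are linearly independent, since their Gram matrix $8I+J$ is positive
definite (here $J$ is the all-ones matrix). So the vectors that have the same
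sum on every line form a space of dimension $|V|-h+1=82-h+\eps$. This space
contains all exact covers. It therefore suffices to show that the nine sides
and the $d_7$ sets $C(v)$ are linearly independent. Suppose that
\[
\sum_{\deg(v)=7}\alpha_vC(v)=\sum_{j=0}^8\beta_jV_j,
\]
and put $A=\sum_v\alpha_v$. Summing the coordinates on one line gives
$A=\sum_j\beta_j$. By Lemma~\ref{l:joined}, the coordinate at a vertex
$v\in V_j$ of degree $7$ gives $\alpha_v=\beta_j$. If $V_j$ has $s$ such
vertices, then summing the coordinates on $V_j$ gives
$s\beta_j+(2+\eps_j)(A-s\beta_j)=(9+\eps_j)\beta_j$. Thus
\[
\beta_j=c_jA,\qquad\text{where}\qquad
c_j=\frac{2+\eps_j}{9+\eps_j+s(1+\eps_j)}.
\]
Since $7s\le h\le55$, we have $s\le7$ and so $c_j\ge1/8$. Now $A=A\sum_jc_j$
and $\sum_jc_j\ge9/8$. Hence $A=0$, and all the coefficients vanish.
\end{proof}

\begin{corollary}\label{c:upper}
$h\le44$.
\end{corollary}

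\begin{proof}
Substituting $d_2\le h/2$ and Lemma~\ref{l:rank} into \eqref{e:main} gives
$h(71-h)\ge1166+14\eps$. So $h\le45$, and if $h=45$ then $\eps=0$. In that case
$d_2\le22$, $d_7\le28$ and $2(d_2+d_7)=99+d_4+d_5$, which forces $d_2=22$,
$d_7=28$ and $d_4+d_5=1$. The sum of all degrees is then not divisible by $3$,
yet it equals $9h$.
\end{proof}

\subsubsection{Two vertices of degree $7$ in one side}\label{sec:lower}

Call a line \emph{bare} if it has no vertex of degree $2$. There are $m=h-2d_2$
bare lines. For a vertex $v$ of degree $7$, let $m(v)$ be the number of bare
lines through $v$, and let
\[
\eta(v)=\sum_{x\in P(v)}\max(\deg(x)-3,\,0).
\]

Suppose that $v\in V_0$. The set $P(v)$ has $16+\eps-\eps_0$ vertices, whose
degrees sum to $h-7$. It contains every vertex of degree $2$ except for the
$s_2$ in $V_0$ and the $7-m(v)$ on lines through $v$. Summing $\deg(x)-3$ over
$x\in P(v)$, we find that
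\[
\eta(v)-\bigl(d_2-s_2-7+m(v)\bigr)=h-7-3(16+\eps-\eps_0).
\]
Since $d_2=(h-m)/2$, this says that
\begin{equation}\label{e:one}
\eta(v)+\tfrac12m-m(v)=\tfrac32h-62-s_2-3(\eps-\eps_0).
\end{equation}
If $v,w\in V_0$ are distinct vertices of degree $7$, then
$m(v,w)=m-m(v)-m(w)$ counts the bare lines that avoid both. Adding two copies
of \eqref{e:one} gives
\begin{equation}\label{e:two}
\eta(v)+\eta(w)+m(v,w)=3h-124-2s_2-6(\eps-\eps_0).
\end{equation}
Each of the three terms on the left is non-negative.

\begin{corollary}\label{c:range}
$h\in\{42,43,44\}$.
\end{corollary}

\begin{proof}
By \eqref{e:main}, $4d_7\ge h^2-75h+1458>51$. So some side has two vertices of
degree $7$, and \eqref{e:two} gives $3h\ge124$. Now apply
Corollary~\ref{c:upper}.
\end{proof}

Let $L$ be the set of $2s_2$ lines that pass through the vertices of degree $2$
in $V_0$. By linearity, a vertex outside $V_0$ lies on at most $s_2$ lines of
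$L$.

\begin{lemma}\label{l:pair}
Let $v,w\in V_0$ be distinct vertices of degree $7$, and let $e\in L$. Let $x$
and $y$ be the unique vertices of $e$ in $P(v)$ and $P(w)$, respectively. Then
$x$ and $y$ have degree at least $3$, and the following hold.
\begin{itemize}\itemsep=0pt
\item[(i)] If $x=y$, then each line through $x$ either is in $L$ or is a bare
line avoiding $v$ and $w$.
\item[(ii)] Unless $x=y$ and $\deg(x)=3$, we have
$(\deg(x)-3)+(\deg(y)-3)\ge h-42$.
\end{itemize}
\end{lemma}

\begin{proof}
The vertex of $e$ in $V_0$ has degree $2$, so the other vertices of $e$ have
degree at least $3$.

(i) A line $f$ through $x$ avoids $v$ and $w$. Suppose that $f$ contains a
vertex $z\notin V_0$ of degree $2$. Then $z\ne x$, and $x$ is the only vertex
of $f$ in $P(v)\cup P(w)$. So $z$ lies on a line through $v$, on a line through
$w$, and on $f$. These three lines are distinct, a contradiction.

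(ii) If $x\ne y$, then \eqref{e:line} gives
$h+8\le2+\deg(x)+\deg(y)+6\cdot7$, which is the required inequality. If $x=y$
and $\deg(x)\ge4$, the inequality holds because $h\le44$.
\end{proof}

\begin{lemma}\label{l:twos}
If $h\in\{43,44\}$, $|V_0|=9$ and $s_7\ge2$, then $s_2\le h-42$.
\end{lemma}

\begin{proof}
Suppose that $s_2\ge h-41$. We will cover $L$ with fewer than $s_2$ vertices.
Together with the other $9-s_2$ vertices of $V_0$, these cover $H$, contrary to
$\tau\ge9$. Choose distinct $v,w\in V_0$ of degree $7$. By \eqref{e:two},
\begin{equation}\label{e:budget}
\eta(v)+\eta(w)+m(v,w)\le h-42,
\end{equation}
and equality requires $s_2=h-41$. Let $F$ be the set of vertices of degree $3$
in $P(v)\cap P(w)$ that lie on a line of $L$. No line contains two of them, so
$F$ meets exactly $3|F|$ lines. If $F$ covers $L$, then Lemma~\ref{l:pair}(i)
gives $3|F|\le2s_2+m(v,w)<3s_2$, and we are done.

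Otherwise, let $e\in L$ be any line that misses $F$. By Lemma~\ref{l:pair}(ii),
the vertices of $e$ already contribute at least $h-42$ to $\eta(v)+\eta(w)$. So
equality holds in \eqref{e:budget}, $m(v,w)=0$, and $e$ contains every vertex
of $P(v)\cup P(w)$ that has degree at least $4$. There is such a vertex $z$,
since $h>42$, and $F\cup\{z\}$ then covers $L$. Here $s_2=h-41\in\{2,3\}$, and
by Lemma~\ref{l:pair}(i) each vertex of $F$ lies on three lines of $L$. If
$s_2=2$, this forces $F=\emptyset$. If $s_2=3$, then $3|F|<|L|=6$. In both
cases $|F|+1<s_2$.
\end{proof}

\subsubsection{Remaining cases}\label{sec:rest}

The degrees in a side sum to $h$. Comparing each degree with $6$, and then with
$3$, shows that however $V_0$ is chosen,
\begin{align}
4s_2&\le54-h+s_7+6\eps_0,\label{e:s2}\\
4s_7&\le h-27+s_2-3\eps_0.\label{e:s7}
\end{align}
Now choose $V_0$ to maximise
\[
\psi=2(s_2+s_7)-s_4-s_5-9\eps_0.
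\]
By \eqref{e:main}, the values of $\psi$ for the nine sides sum to $78$, $84$ or
$91$, according as $h$ is $42$, $43$ or $44$. So our choice has $\psi\ge9$,
$10$ or $11$, respectively.

If $s_7\le1$, then \eqref{e:s2} gives $4(s_2+s_7)\le17+6\eps_0$ and hence
$\psi<9$. Thus $s_7\ge2$, and \eqref{e:two} shows that $s_2\le4$. If
$\eps_0\ge1$, then \eqref{e:s7} gives $s_7\le4$ and hence $\psi\le7$. Thus
$\eps_0=0$. By \eqref{e:two} and Lemma~\ref{l:twos}, we now have $s_2\le1$ if
$h\le43$, and $s_2\le2$ if $h=44$. So $s_7\le4$, by \eqref{e:s7}. The lower
bound on $\psi$ leaves only
\[
s_7=4,\qquad
s_2=\begin{cases}1&\text{if }h\in\{42,43\},\\ 2&\text{if }h=44.\end{cases}
\]
Let $v_1,\dots,v_4$ be the vertices of degree $7$ in $V_0$. Fix a line
$e\in L$, and let $x_i$ be its vertex in $P(v_i)$.

\medskip\noindent\textbf{Case 1: $h=42$.}
The right side of \eqref{e:two} is at most $0$, so $\eta(v_i)=m(v_i,v_j)=0$ for
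all $i\ne j$. In particular, each $x_i$ has degree $3$. Since $|L|=2$,
Lemma~\ref{l:pair}(i) shows that the four vertices $x_i$ are distinct. The
degrees on $e$ then sum to at most $2+4\cdot3+4\cdot7<50$, contrary to
\eqref{e:line}.

\medskip\noindent\textbf{Case 2: $h=43$.}
As $\psi\ge10$, we have $s_4=s_5=0$. The vertices of degree $3$ or $6$ in $V_0$
must then have degree sum $43-2-28=13$, which is not a multiple of $3$.

\medskip\noindent\textbf{Case 3: $h=44$.}
Here \eqref{e:two} gives $\eps=0$, so every side has nine vertices. A side with
at least three vertices of degree $2$ would have at least two of degree $7$, by
\eqref{e:s2}, contrary to Lemma~\ref{l:twos}. Therefore $d_2\le18$ and $m\ge8$.
Summing \eqref{e:one} over $v_1,\dots,v_4$ gives
\[
\sum_i\eta(v_i)+\Bigl(m-\sum_im(v_i)\Bigr)=8-m\le0.
\]
The bracket counts the bare lines that avoid every $v_i$. So there are no such
lines, and each $\eta(v_i)=0$. By Lemma~\ref{l:pair}(ii), the $x_i$ are all
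equal to one vertex $x$ of degree $3$. The three lines through $x$ avoid every
$v_i$, so they are not bare, and by Lemma~\ref{l:pair}(i) they all belong to
$L$. But $x$ lies on at most $s_2=2$ lines of $L$.

\medskip
Each case is impossible, so $r\ne9$. With Corollary~\ref{c:eight}, this
completes the proof of the theorem of Franceti\'c, Herke, McKay and Wanless
\cite[Theorem~2.8]{FHMW}.

\begin{theorem}\label{thm:main}
If $2\le r\le9$ and $H$ is a linear intersecting $r$-partite hypergraph, then
$\tau(H)\le r-1$.
\end{theorem}

\begin{thebibliography}{9}

\bibitem{A}
R.~Aharoni, Ryser's conjecture for tripartite 3-graphs,
\emph{Combinatorica} \textbf{21} (2001), 1--4.

\bibitem{B}
R.~C.~Bose, A note on the resolvability of balanced incomplete block designs,
\emph{Sankhy\=a} \textbf{6} (1942), 105--110.

\bibitem{DKMS}
L.~DeBiasio, Y.~Kamel, G.~McCourt and H.~Sheats, Generalizations and
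strengthenings of Ryser's conjecture, \emph{Electron. J. Combin.}
\textbf{28}(4) (2021), P4.37.

\bibitem{FHMW}
N.~Franceti\'c, S.~Herke, B.~D.~McKay and I.~M.~Wanless, On Ryser's conjecture
for linear intersecting multipartite hypergraphs, \emph{European J. Combin.}
\textbf{61} (2017), 91--105. Result numbers refer to arXiv:1508.00951.

\bibitem{G}
A.~Gy\'arf\'as, Partition coverings and blocking sets in hypergraphs (in
Hungarian), \emph{Communications of the Computer and Automation Institute of
the Hungarian Academy of Sciences} \textbf{71} (1977).

\bibitem{O1}
OpenAI, A counterexample to Ryser's covering conjecture, preprint, September
2026, \texttt{github.com/openai/math}.

\bibitem{O2}
OpenAI, Balanced counterexamples to Ryser's conjecture at prime orders,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{T}
Zs.~Tuza, Ryser's conjecture on transversals of $r$-partite hypergraphs,
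\emph{Ars Combin.} \textbf{16B} (1983), 201--209.

\end{thebibliography}

\end{document}
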